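\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\vp}{\varphi}
\newcommand{\eb}{\bar\epsilon}

\begin{document}

\title{Exact spectra of noncommutative inflation in patch cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the perturbation equation of Brandenberger--Ho noncommutative
inflation without expanding in the ratio of the Hubble rate $H$ to the string
mass $M_s$. The orderings of the $*$-product form a family with one parameter
$\lambda$. To lowest slow-roll order, we obtain closed-form spectra, valid for
every $H/M_s$, for all four models of patch cosmology and for the symmetric
ordering; a convergent series covers the other orderings. In the UV region, the
adiabatic correction of class 2 models has the sign opposite to the published
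one. In the IR region, class 1 modes need not freeze when they are generated,
and we derive a consistency relation which is exact for power-law inflation,
insensitive to the initial state, and dependent on $\lambda$. For class 2, the
four-dimensional tensor spectrum obeys a sharp bound in every expanding
background.
\end{abstract}

\maketitle

\section{Introduction}

Inflation stretches microscopic fluctuations to cosmological size, so the
primordial spectra may record the structure of spacetime at short distances.
One candidate for this structure is the stringy spacetime uncertainty relation
$\Delta t\,\Delta x_p\geq l_s^2$, with $l_s=M_s^{-1}$ \cite{yon}.

Brandenberger and Ho (BH) built this relation into the action for cosmological
perturbations \cite{BH}. Each mode is generated at a finite time and then
couples to a smeared scale factor. The resulting spectra were studied in
\cite{HL,TMB,KLLM,cai,LL}. Calcagni \cite{cal} extended the construction to
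braneworld patches, considered two orderings of the $*$-product (``BH'' and
``New'') and two measures (classes 1 and 2), and derived consistency relations
for the four resulting models. These relations were later confronted with WMAP
and Planck data \cite{CT,CKOT}. Other kernels and algebras have also been
considered \cite{FLL,YRW}.

The analytic spectra of the BH-type models rest on two approximations. In the
UV region, $H\ll M_s$, one expands in $\mu=(kH/aM_s^2)^2$ or holds $\mu$
constant while solving for a mode, although $\mu\propto a^{-2}$ at fixed $k$. In
the IR region, $H\gg M_s$, one assumes that a mode keeps the amplitude with
which it was generated. In between, the two expressions are joined by hand
\cite{TMB}, and \cite{cal} notes that its formalism does not recover that
junction. The closest work to ours is by Xue, Chen and Wang \cite{XCW}, who kept
the time dependence of $\mu$ and solved the BH1 equation to first order in
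$H^4/M_s^4$. Cai \cite{cai} imposed the vacuum at the generation time, with a
mode equation truncated at leading order in $\mu$. We know of no solution of the
untruncated equation.

In this paper we give such a solution. The main tool is the duality
$z\to1/z$ between a perturbation and its momentum \cite{BGV}. In de Sitter space
it turns the mode equation into a regular problem which can be integrated for
any $H/M_s$. For other backgrounds it provides error bounds that do not rely on
the slow-roll (SR) approximation.

Section \ref{setup} fixes the notation. In Sec.~\ref{models} we classify the
orderings, derive an exact formula for the amplitude, and analyze its UV and IR
limits. The closed-form spectra are in Sec.~\ref{zoo}. We compare them with the
literature in Sec.~\ref{disc} and conclude in Sec.~\ref{rems}.

\section{General setup}\label{setup}

\subsection{Commutative observables}

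We consider a flat brane with $H^2=\beta_q^2\rho^q$ and an ordinary scalar
inflaton, and set $\theta=2(1-q^{-1})$ and $\epsilon=-\dot H/H^2$. A
perturbation $\Phi$ has measure $z=ag$, where, for scalar and tensor modes
respectively \cite{cal},
\be\label{g}
g_s^2=\frac{2\epsilon}{3q\beta_q^{2-\theta}H^\theta}\,,\qquad
g_t^2=\frac{2\zeta}{3q\beta_q^{2-\theta}H^\theta}\,.
\ee
Here $(\theta,\zeta)=(0,1)$, $(1,2/3)$ and $(-1,1)$ in the four-dimensional
(4D), Randall--Sundrum (RS) and Gauss--Bonnet (GB) patches. We take
Eq.~(\ref{g}) as part of the definition of the model. On a brane it has been
derived only to lowest SR order, so for $\theta\neq0$ the phrase ``exact in
$\epsilon$'' refers to this effective description.

Amplitudes are normalized as $A^2=2k^3\langle|\Phi_k|^2\rangle/25\pi^2$. To
lowest SR order the commutative results, evaluated at $k=aH$, are
\be
A^{(c)2}=\frac{H^2}{25\pi^2g^2}\,,\qquad n_t^{(c)}=-(2+\theta)\epsilon\,,\qquad
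r\equiv\frac{A_t^2}{A_s^2}=\frac{\epsilon}{\zeta}\,.
\ee
In 4D, $g_t^2=2/\kappa_4^2$, the conventional tensor spectrum is
${\cal P}_t=100A_t^2$, and the conventional tensor-to-scalar ratio is $16r$.

\subsection{Noncommutative observables}

Following \cite{cal}, we write the noncommutative amplitude in de Sitter space
as $A^2=A^{(c)2}\Sigma^2(\delta)$, and define
\be\label{sig}
\delta=\frac{M_s^2}{H^2}\,,\qquad
\sigma(\delta)=2\,\frac{d\ln\Sigma^2}{d\ln\delta}\,.
\ee
We show in Sec.~\ref{ds} that, to lowest SR order,
\be\label{cons}
n_s=n_s^{(c)}+\sigma\epsilon\,,\qquad n_t=(\sigma-2-\theta)\,\zeta r\,.
\ee
The leading-order phenomenology is therefore contained in the single function
$\Sigma^2(\delta)$.

\section{Noncommutative models}\label{models}

Let $d\tau=a\,dt$, so that $H=da/d\tau$, and define
\be
b=kl_s^2\,,\qquad a_\pm=a(\tau\pm b)\,.
\ee
We normalize the product as
$F*G=F\exp[il_s^2(\overleftarrow\partial_\tau\overrightarrow\partial_x-
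\overleftarrow\partial_x\overrightarrow\partial_\tau)]G$. Then
$[\tau,x]=2il_s^2$, which gives $\Delta\tau\Delta x\geq l_s^2$ and the shift $b$
used in the literature.\footnote{The commutator $il_s^2$ written in
\cite{BH,cal} gives the shift $b/2$. At fixed cutoff, that choice changes
numerical constants below but no exponent.}

\subsection{Orderings}\label{ord}

Functions of $\tau$ alone multiply in the ordinary way, and the integral of a
$*$-product is cyclic. Any arrangement of powers of $a$ in the kinetic term of a
real field can thus be reduced to a single form. As in \cite{BH,cal}, we obtain
the gradient term from it by $a\to1/a$:
\be
S_\lambda=\frac12\int d\tau dx\left[
\partial_\tau\Phi*a^{1+\lambda}*\partial_\tau\Phi*a^{1-\lambda}
-\partial_x\Phi*a^{-1-\lambda}*\partial_x\Phi*a^{-1+\lambda}\right].
\ee
By cyclicity we may take $\lambda\geq0$. The BH action has $\lambda=1$, and the
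symmetric ordering proposed in \cite{cal} has $\lambda=0$.

The definition of the product gives
\be\label{shift}
F(\tau)*[\psi(\tau)e^{ikx}]*G(\tau)=F(\tau-b)\,G(\tau+b)\,\psi(\tau)e^{ikx}\,,
\ee
and the last $*$ can be dropped under the integral. For a real field,
$|\Phi_k|^2$ and $|\partial_\tau\Phi_k|^2$ are even in $k$, so only the even part
of the coefficient survives. The Lagrangian of a mode is then
$\frac12(\beta^+|\partial_\tau\Phi_k|^2-k^2\beta^-|\Phi_k|^2)$, with
\be
\beta^\pm=(a_+a_-)^{\pm1}\cosh\Big(\lambda\ln\frac{a_+}{a_-}\Big)\,.
\ee
The effective scale factor and the two-dimensional measure are
\be\label{aeff}
a_\eff^2\equiv\sqrt{\beta^+/\beta^-}=a_+a_-\,,\qquad
y^2\equiv\sqrt{\beta^+\beta^-}=\cosh\Big(\lambda\ln\frac{a_+}{a_-}\Big)\,.
\ee
In particular, $a_\eff$ does not depend on the ordering.

For $\lambda=1$ these are the BH kernels. For $\lambda=0$ they differ from the
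kernels $\beta^\pm=a^{\pm1}(a_+^{\pm1}+a_-^{\pm1})/2$ quoted in \cite{cal}. To
test the two, take $a=H\tau$. Equation (\ref{shift}) gives
$\beta^+=H^2(\tau^2-b^2)$, whereas the quoted kernel gives $H^2\tau^2$, with no
correction at all. The quoted kernels nevertheless define a model, with
\be\label{new}
a_\eff^2=a\sqrt{a_+a_-}\,,\qquad y^2=\frac{a_++a_-}{2\sqrt{a_+a_-}}\,.
\ee
We will solve it as well, and reserve the name ``New'' for it.

\subsection{Effective actions and amplitudes}

In four dimensions the action is \cite{BH,cal}
\be
S=\frac12\int d\tilde\eta\,d^3k\,z_k^2\left(|\partial_{\tilde\eta}\Phi_k|^2
-k^2|\Phi_k|^2\right),\qquad d\tilde\eta=\frac{d\tau}{a_\eff^2}\,,
\ee
with $z_k=g\,a\,y$ in class 1 and $z_k=g\,a_\eff$ in class 2. A mode is
generated at the time $\tau_0$ at which $k=M_sa_\eff$. A subscript $0$ denotes
evaluation at that time. By Eq.~(\ref{aeff}), all orderings give the same class
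2 model.

Let $\tau_e$ be the time at which the amplitude is read. Unless stated
otherwise, $\tau_e=\infty$ and the universe keeps inflating, so that $z_k$ grows
at late times. In terms of the remaining phase
\be
\vp=k\int_\tau^{\tau_e}\frac{d\tau'}{a_\eff^2}\,,
\ee
the equation of motion is $(z_k^2\Phi_\vp)_\vp+z_k^2\Phi=0$, where the subscript
$\vp$ is a derivative. We introduce the solution of the dual equation
\be\label{dual}
(z_k^{-2}\Pi_\vp)_\vp+z_k^{-2}\Pi=0\,,\qquad \Pi(0)=1\,,\quad\Pi_\vp(0)=0\,.
\ee
Iteration gives $\Pi=\sum_{n\ge0}(-1)^n\Pi^{(n)}$, with $\Pi^{(0)}=1$ and
\be\label{series}
\Pi^{(n+1)}(\vp)=\int_0^\vp d\vp_1\,z_k^2(\vp_1)\int_0^{\vp_1}d\vp_2\,
\frac{\Pi^{(n)}(\vp_2)}{z_k^2(\vp_2)}\,,\qquad
0\leq\Pi^{(n)}\leq\frac{[\Pi^{(1)}]^n}{n!}\,.
\ee
The bound follows by induction, because each $\Pi^{(n)}$ is nondecreasing. The
growth of $z_k$ at late times makes $\Pi^{(1)}$ finite, so the series always
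converges, and it also gives $\Pi_\vp=O(\vp)$.

Differentiating
$\Pi\Phi+\Pi_\vp\Phi_\vp=\Pi\Phi+(z_k^{-2}\Pi_\vp)(z_k^2\Phi_\vp)$ shows that
this combination is conserved. As $\vp\to0$, $\Phi_\vp$ stays bounded, since
$\Phi^2+\Phi_\vp^2$ cannot increase in time while $z_k$ grows. The conserved
value is therefore $\Phi(\tau_e)$. For each real Fourier component,
$Q=\sqrt k\,z_k\Phi$ and $P=-\sqrt k\,z_k\Phi_\vp$ are canonical variables with
Hamiltonian $k(Q^2+P^2)/2$, and we have the operator identity
\be\label{op}
\Phi(\tau_e)=\frac{\Pi\,Q-\Pi_\vp P}{\sqrt k\,z_k}\bigg|_{\tau_0}\,.
\ee

The standard prescription is that the mode starts in the ground state of this
Hamiltonian \cite{BH,TMB,cai}, which we call the generation vacuum. Then
$\langle Q^2\rangle=\langle P^2\rangle=1/2$ and $\langle QP+PQ\rangle=0$, so
\be\label{master}
A^2=\frac{k^2}{25\pi^2z_k^2(\tau_0)}\,T\,,\qquad
T=(\Pi^2+\Pi_\vp^2)_0\,.
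\ee
This formula is exact. The frozen-mode approximation consists in setting $T=1$.

Other states are controlled by Eq.~(\ref{op}). If the mode is generated with
mean occupation number $\bar n$, the matrix of second moments of $(Q,P)$ has
trace $2\bar n+1$ and determinant at least $1/4$. Its eigenvalues then lie
between $1/(2K)$ and $K/2$, with $K=(\sqrt{\bar n}+\sqrt{\bar n+1})^2$. Hence
\be\label{state}
K^{-1}\leq A^2/A^2_{\rm vac}\leq K\,.
\ee

\subsection{de Sitter background and slow roll}\label{ds}

Let $a=H\tau$, with $g$ constant. Put $\tau=b\coth u$ for the kernels
(\ref{aeff}) and $\tau=b/\sin u$ for the kernels (\ref{new}). In both cases
$d\tau/a_\eff^2=-du/(H^2b)$, so that $\vp=\delta u$. In the first case one also
has $a_+/a_-=e^{2u}$. The measure becomes $z_k=gHb/f(u)$, with $f$ and the
generation point $u_0$ listed in Table \ref{t1}.

\begin{table}[ht]
\caption{\label{t1}The models in de Sitter space. BH1 is class 1 with
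$\lambda=1$, and BH2 is class 2.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Model & $f^2(u)$ & Generation point\\ \hline
Class 1, ordering $\lambda$ & $\tanh^2u/\cosh2\lambda u$ & $\sinh^2u_0=1/\delta$\\
Class 2, any ordering & $\sinh^2u$ & $\sinh^2u_0=1/\delta$\\
New1 & $\sin^2u\,\cos u$ & $\cos u_0=\delta\sin^2u_0$\\
New2 & $\sin^2u/\cos u$ & $\cos u_0=\delta\sin^2u_0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

With primes denoting $d/du$, Eqs.~(\ref{dual}) and (\ref{master}) become
\be\label{Sig}
(f^2\Pi')'+\delta^2f^2\Pi=0\,,\qquad
\Sigma^2=f^2\left(\delta^2\Pi^2+\Pi'^2\right)\Big|_{u_0}\,.
\ee
Equivalently, $\chi=f\Pi$ solves
\be\label{chi}
\chi''+(\delta^2-W)\chi=0\,,\qquad W=f''/f\,,\qquad\chi(0)=0\,,\quad\chi'(0)=1\,.
\ee
In every model $f=u+f_3u^3+f_5u^5+\dots$ is odd, so $W$ is even and analytic at
$u=0$. The usual $2/\tilde\eta^2$ singularity has disappeared. The commutative
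theory corresponds to $f=u$.

We now justify Eq.~(\ref{cons}). Let $N=\ln a$ and $\epsilon_g=d\ln g/dN$.
Suppose that, from the earliest time sampled by $a_-$ onward, $|\epsilon|$ and
$|\epsilon_g|$ are bounded by $\eb\ll1$ and their $N$-derivatives by $\eb^2$.
Evaluate $\delta$ at the time $\tau_k$ when $k=aH$, and let it range over a
compact subset of $(0,\infty)$. Writing $\tau=\tau_k+b(s-\delta)$ and
$a=a(\tau_k)U$, we have exactly
\be
\frac s\delta=1+\int_1^UdU'\exp\int_0^{\ln U'}\!\!\epsilon(N_k+N)\,dN\,,\qquad
\frac{g}{g(\tau_k)}=\exp\int_0^{\ln U}\!\!\epsilon_g(N_k+N)\,dN\,.
\ee
The shifts $\tau\pm b$ become $s\pm1$. Thus ${\cal S}=A^2/A^{(c)2}$ depends only
on $\delta$ and on the functions $\epsilon(N_k+\cdot)$ and
$\epsilon_g(N_k+\cdot)$. Multiply both functions by $t\in[0,1]$, so that
${\cal S}=\Sigma^2(\delta)$ at $t=0$.

The generation point is a simple root of the cutoff condition and depends
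smoothly on these data. In the integrands of Eq.~(\ref{series}), the operators
$\partial_t$ and $\partial_t\partial_\delta$ insert factors $O(\eb)$, and
$\partial_{N_k}$ inserts factors $O(\eb^2)$, in each case times a fixed power of
$1+|\ln s|$. Since $|d\Pi^{(1)}/ds|=O(s^{-3+O(\eb)})$ at large $s$, these
logarithms leave $\Pi^{(1)}$ finite. The factorial bound survives, and the series
may be differentiated term by term. Moreover ${\cal S}>0$, because $\Pi$ and
$\Pi_\vp$ cannot vanish together. Integrating over $t$, we get
\be
{\cal S}=\Sigma^2[1+O(\eb)]\,,\qquad
2\delta\,\partial_\delta\ln{\cal S}=\sigma+O(\eb)\,,\qquad
\partial_{N_k}\ln{\cal S}=O(\eb^2)\,.
\ee
Finally, $dN_k/d\ln k=1/(1-\epsilon)$ and
$d\ln\delta/d\ln k=2\epsilon/(1-\epsilon)$. This establishes Eq.~(\ref{cons}) in
the generation vacuum, up to $O(\eb^2)$. The estimate is not claimed to be
uniform as $\delta\to0$ or $\delta\to\infty$.

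\subsection{The UV region}\label{uv}

For $\delta\gg1$, $u_0=\delta^{-1/2}[1+O(\delta^{-1})]$ and $W$ is bounded on
$[0,u_0]$. Equation (\ref{chi}) is equivalent to
$\delta\chi=\sin\delta u+\int_0^u\sin[\delta(u-\bar u)]\,W\chi\,d\bar u$. Hence
$\delta\chi=\sin\delta u+O(\delta^{-3/2})$ and
$\chi'=\cos\delta u+O(\delta^{-3/2})$. Applying $\delta\,d/d\delta$ enlarges the
errors by at most a factor $O(\delta u_0)$. Inserting these estimates into
$\Sigma^2=[\delta^2\chi^2+(\chi'-\chi f'/f)^2]_{u_0}$ gives
\be\label{osc}
\Sigma^2=1-\frac{\sin2\sqrt\delta}{\sqrt\delta}+O(\delta^{-1})\,,\qquad
\sigma=-2\cos2\sqrt\delta+O(\delta^{-1/2})
\ee
for all models. This is the known modulation produced by a vacuum imposed at a
finite time \cite{dan,EGKS,cai}. At this order it is blind to the smearing.

Most UV calculations use the adiabatic state instead, which we now treat. The
variable $v=\Phi'/f$ obeys
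\be
v''+(\delta^2-W)v=0\,,\qquad \Phi=(f'v-fv')/\delta^2\,.
\ee
The final amplitude is thus $\Phi(0)=v(0)/\delta^2$. The canonical Wronskian of
$\Phi$ fixes that of $v$ independently of $f$. If we normalize $v$ so that it has
the Wronskian of the commutative solution $e^{i\delta u}$, then
\be\label{v0}
\Sigma^2_{\rm ad}=|v(0)|^2\,.
\ee
For large $\delta$ there is no turning point, so the WKB method applies all the
way to $u=0$. We define the adiabatic state by matching $v$ and $v'$ at $u_0$ to
\be
v_{\rm WKB}=\sqrt{\frac\delta\Omega}\,\exp\Big(i\!\int\Omega\,du\Big)\,,\qquad
\Omega^2=\delta^2-W+\frac{W''}{4\delta^2}\,.
\ee
This function solves an oscillator equation with squared frequency
$\Omega^2+\Omega''/2\Omega-3\Omega'^2/4\Omega^2=\delta^2-W+O(\delta^{-4})$. By
variation of constants, $v-v_{\rm WKB}=O(\delta^{-5})$ on $[0,u_0]$. Therefore
\be
\Sigma^2_{\rm ad}=1+\frac{W(0)}{2\delta^2}+\frac{3W(0)^2-W''(0)}{8\delta^4}
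+O(\delta^{-5})\,.
\ee
Since $W(0)=6f_3$ and $W''(0)=40f_5-12f_3^2$, this reads
\be\label{ad}
\Sigma^2_{\rm ad}=1-\frac{c_1}{\delta^2}+\frac{c_2}{\delta^4}+O(\delta^{-5})\,,
\qquad c_1=-3f_3\,,\qquad c_2=15f_3^2-5f_5\,.
\ee
No horizon-crossing prescription enters. The pairs $(f_3,f_5)$ are
$(-\frac13-\lambda^2,\ \frac2{15}+\frac13\lambda^2+\frac76\lambda^4)$ for class 1,
$(\frac16,\frac1{120})$ for class 2, $(-\frac5{12},\frac{19}{480})$ for New1, and
$(\frac1{12},\frac{19}{480})$ for New2.

\subsection{The IR region}\label{ir}

Here we use the kernels (\ref{aeff}) and make no SR expansion. Let
$\epsilon\in[0,1)$ be constant, so that $a=\alpha_0\tau^p$ with
$p=1/(1+\epsilon)$, and $g^2\propto\tau^{\theta(1-p)}$. Define
\be
s=\frac\tau b\,,\qquad w=(s^2-1)^p\,,\qquad
\Delta=\frac{M_s^2b^{2-2p}}{\alpha_0^2}\propto k^{2\epsilon/(1+\epsilon)}\,.
\ee
For $\epsilon=0$, $\Delta=\delta$. The cutoff condition is $w_0=\Delta$, and
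$\vp=\Delta\int_s^\infty ds'/w$. The measure is $z_k^2=z^2(\tau\!=\!b)\,Z(s)$,
where
\be
Z=s^{\theta(1-p)}\times
\begin{cases}
s^{2p}\cosh\left(\lambda p\ln\dfrac{s+1}{s-1}\right)&\text{(class 1)}\,,\\[2mm]
w&\text{(class 2)}\,.
\end{cases}
\ee
Equation (\ref{master}) becomes
\be\label{pl}
A^2=\frac{M_s^2}{25\pi^2g^2(\tau\!=\!b)}\,\frac{\Delta\,T}{Z_0}\,.
\ee

We need $T$ as $\Delta\to0$. Set $J(s)=\int_s^\infty ds'/(Zw)$ and
$D=-\Pi_\vp/(\Delta Z)$. Equation (\ref{dual}) is equivalent to
\be\label{sys}
\Pi=1-\Delta^2\int_s^\infty\frac{ZD}{w}\,ds'\,,\qquad
D=\int_s^\infty\frac{\Pi}{Zw}\,ds'\,.
\ee
Eliminating $\Pi$, we find that $R=D/J$ satisfies
\be\label{R}
R(s)=1-\Delta^2\int_s^\infty ds'\,\frac{Z(s')}{w(s')}\,
\frac{[J(s)-J(s')]\,J(s')}{J(s)}\,R(s')\,.
\ee
For $s\geq s_0$, the last fraction is at most $\min\{J(s'),J_0-J(s')\}$.

Let $L=\int_{s_0}^\infty ds/w$. Since $1/2<p\leq1$, $L=O(|\ln\Delta|)$. In what
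follows, $C$ denotes constants independent of $\Delta$. Up to such factors, $Z$
equals the increasing power $s^{2p+\theta(1-p)}$ on $s\geq2$. On $1<s\leq2$ it
equals $(s-1)^p$ in class 2 and $(s-1)^{-\lambda p}$ in class 1. Consequently:
\begin{itemize}
\item in class 2 for all $s\geq s_0$, and in class 1 for $s\geq2$, we have
$ZJ\leq CL$;
\item in class 1 for $s_0\leq s\leq2$, we have $Z\,(J_0-J)\leq CL$ and
$ZJ\leq CZ_0J_0$.
\end{itemize}
The kernel of Eq.~(\ref{R}) is thus bounded by $C\Delta^2L/w(s')$, whose integral
is $C\Delta^2L^2$. Gr\"onwall's inequality gives $R=1+O(\Delta^2L^2)$ uniformly in
$s$. With $B=\Delta Z_0J_0$, the first of Eqs.~(\ref{sys}) then gives
$|\Pi_0-1|\leq C\Delta L(\Delta L+B)$. Since $T=\Pi_0^2+B^2R_0^2$, we conclude that
\be\label{TIR}
T=(1+B^2)\left[1+O(\Delta\ln\Delta)\right].
\ee
The mode is frozen in this limit if and only if $B\to0$.

It remains to evaluate $B$. In class 2, $Z_0\sim\Delta$ and $B=O(\Delta L)$. In
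class 1 with $\lambda=0$, $Z_0\to1$ and again $B=O(\Delta L)$. In class 1 with
$\lambda>0$, the identity $[(s+1)/(s-1)]^p=(s+1)^{2p}/w$ gives
$Z_0\sim\frac12(4^p/\Delta)^\lambda$. Also,
$J_0\to I_\lambda=\int_1^\infty ds/(Zw)$, which is finite because the integrand
behaves as $(s-1)^{(\lambda-1)p}$. Therefore
\be\label{IRamp}
\frac{\Delta\,T}{Z_0}\sim
\begin{cases}
1&\text{(class 2)}\,,\\
\Delta&\text{(class 1, $\lambda=0$)}\,,\\
2\cdot4^{-p\lambda}\Delta^{1+\lambda}+\frac12\,4^{p\lambda}I_\lambda^2\,
\Delta^{3-\lambda}&\text{(class 1, $\lambda>0$)}\,.
\end{cases}
\ee
In each case the leading power is $\Delta^{\sigma_{\rm IR}/2-1}$, with
\be\label{sIR}
\sigma_{\rm IR}=6-2|1-\lambda|\quad\text{(class 1)}\,,\qquad
\sigma_{\rm IR}=2\quad\text{(class 2)}\,.
\ee

For $\epsilon>0$, define the IR index as $\lim_{k\to0}\ln A^2/\ln k$. Scalars and
tensors obey the same equation, so $r=\epsilon/\zeta$ exactly when they are
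generated in the same state. Equation (\ref{pl}) then yields
\be\label{consIR}
n_t=n_s-1=(\sigma_{\rm IR}-2-\theta)\,\frac{\zeta r}{1+\zeta r}\,.
\ee
By Eq.~(\ref{state}), this holds for every initial state whose occupation number
stays bounded as $k\to0$. For 4D BH1 it reproduces the index
$4\epsilon/(1+\epsilon)$ obtained in \cite{TMB} with frozen modes.

\section{The solvable models}\label{zoo}

We now integrate Eq.~(\ref{Sig}). Unless stated otherwise, the amplitudes refer
to the generation vacuum and hold for all $0<\delta<\infty$.

\subsection{Class 2}

Here $W=1$ and $\chi=\sin(\omega u)/\omega$, with $\omega^2=\delta^2-1$. Using
$u_0={\rm arcsinh}\,\delta^{-1/2}$ and $\coth u_0=\sqrt{1+\delta}$, we obtain
\be\label{S2}
\Sigma^2=\delta^2\,\frac{\sin^2\omega u_0}{\omega^2}
+\left(\cos\omega u_0-\sqrt{1+\delta}\;\frac{\sin\omega u_0}{\omega}\right)^2 .
\ee
The expression is regular at $\delta=1$, and its trigonometric functions become
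hyperbolic for $\delta<1$. It joins $\Sigma^2\sim\delta$ in the IR to
Eq.~(\ref{osc}) in the UV. For $\delta>1$ the WKB solution is exact, and
Eq.~(\ref{v0}) gives the adiabatic amplitude to all orders:
\be\label{S2ad}
\Sigma^2_{\rm ad}=\frac\delta\omega=\left(1-\frac{H^4}{M_s^4}\right)^{-1/2},
\qquad\sigma_{\rm ad}=-\frac2{\delta^2-1}\,.
\ee

For 4D tensor modes we can drop every assumption on the background except
expansion. Let $a(\tau)$ be any increasing function, and $\tau_e$ any final time
for which $\vp_0$ is finite. Since $z_k(\tau_0)=g_tk/M_s$, Eq.~(\ref{master}) reads
${\cal P}_t=2\kappa_4^2M_s^2T/\pi^2$. The measure $z_k=g_t\sqrt{a_+a_-}$ decreases
with $\vp$, so Eq.~(\ref{dual}) implies
\be
(\Pi^2+\Pi_\vp^2)_\vp=4\,(\ln z_k)_\vp\,\Pi_\vp^2\leq0\,.
\ee
Hence $T\leq1$ and $|\Pi|\leq1$. It follows that
$|\Pi_\vp|\leq z_k^2\int_0^\vp z_k^{-2}d\vp'\leq\vp$. Thus $\Pi\geq1-\vp^2/2$ and
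$T\geq1-\vp_0^2$.

Suppose in addition that $H\geq H_m$ on $[\tau_0-b,\tau_e+b]$, and let
$\delta_m=M_s^2/H_m^2$. At generation, $a_+a_-=M_s^2b^2$ and $a_+-a_-\geq2H_mb$,
so $a_++a_-\geq2H_mb\sqrt{1+\delta_m}$. Afterwards each of $a_\pm$ grows at a rate
of at least $H_m$, which gives
\be
a_\eff^2\geq H_m^2\left[\big(\tau-\tau_0+b\sqrt{1+\delta_m}\,\big)^2-b^2\right].
\ee
Integration yields $\vp_0\leq\delta_m\,{\rm arcsinh}\,\delta_m^{-1/2}$. Altogether,
\be\label{ceil}
1-\delta_m^2\,{\rm arcsinh}^2\delta_m^{-1/2}\ \leq\
\frac{\pi^2\,{\cal P}_t(k)}{2\kappa_4^2M_s^2}\ \leq\ 1\,.
\ee
The upper bound does not need the hypothesis on $H$, and the lower bound shows
that it is sharp. That this measure leads to ${\cal P}\simeq\kappa_4^2M_s^2$ was
noticed, as an estimate, in \cite{BH}.

\subsection{Class 1, symmetric ordering}

For $\lambda=0$, $W=-2/\cosh^2u$ is the reflectionless P\"oschl--Teller
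potential, with solutions $e^{\pm i\delta u}(\tanh u\mp i\delta)$. The combination
regular at the origin gives
\be
\Pi=\frac{\cos\delta u+\delta\coth u\,\sin\delta u}{1+\delta^2}\,.
\ee
With $\vp_0=\delta\,{\rm arcsinh}\,\delta^{-1/2}$, the amplitude is
\be\label{S0}
\Sigma^2=\frac{\delta^2}{(1+\delta^2)^2}\left[
\Big(\delta\sin\vp_0+\frac{\cos\vp_0}{\sqrt{1+\delta}}\Big)^2
+\Big(\delta\cos\vp_0-\sqrt{1+\delta}\,\sin\vp_0\Big)^2\right].
\ee
In the IR, $\Sigma^2\sim\delta^2$, as required by Eq.~(\ref{sIR}). The solution
with positive frequency at $u\to\infty$ gives
$|v(0)|^2=\delta^2/(1+\delta^2)$, whose expansion agrees with Eq.~(\ref{ad}).

\subsection{BH1}

For $\lambda=1$, let $X=\tanh^2u$. Then $f^2=X(1-X)/(1+X)$, and
Eq.~(\ref{Sig}) becomes
\be
\Pi_{XX}+\left(\frac3{2X}+\frac2{X-1}-\frac1{X+1}\right)\Pi_X
+\frac{\delta^2}{4X(1-X)^2}\,\Pi=0\,.
\ee
Put $\Pi=(1-X)^\nu Y$, where $\nu$ is either root of $\nu(\nu+1)=-\delta^2/4$.
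This gives Heun's equation,
\be
Y_{XX}+\left(\frac3{2X}+\frac{2+2\nu}{X-1}-\frac1{X+1}\right)Y_X
+\frac{\nu(\nu+\frac32)X+\nu(\nu+\frac52)}{X(X-1)(X+1)}\,Y=0\,.
\ee
In the notation of \cite[\S31.3]{DLMF}, the regular solution is
\be
\Pi=(1-X)^\nu\,H\!\ell\left(-1,-\nu(\nu+\tfrac52);\nu,\nu+\tfrac32,\tfrac32,
2+2\nu;X\right).
\ee
Its power series converges for $|X|<1$, and hence at $X_0=1/(1+\delta)$ for every
$\delta>0$. The amplitude is
\be\label{S1}
\Sigma^2=\frac{\delta^3}{(1+\delta)(2+\delta)}
\left[\Pi^2+\frac{4\,\Pi_X^2}{(1+\delta)^3}\right]_{X_0}.
\ee
The IR limit follows from Eq.~(\ref{IRamp}) with $p=1$. In this case
$I_1=\int_1^\infty ds/[s^2(s^2+1)]=1-\pi/4$, so
\be\label{BH1IR}
\Sigma^2\sim\frac{\delta^3}2\left[1+\Big(2-\frac\pi2\Big)^2\right].
\ee

\subsection{New1 and New2}

Write $f^2=\sin^2u\cos^ju$, with $j=1$ for New1 and $j=-1$ for New2. With
$X=\sin^2u$, Eq.~(\ref{Sig}) is hypergeometric:
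\be
X(1-X)\Pi_{XX}+\left[\tfrac32-(2+\tfrac j2)X\right]\Pi_X+\tfrac14\delta^2\Pi=0\,.
\ee
The regular solution is
\be
\Pi={}_2F_1(\nu_+,\nu_-;\tfrac32;X)\,,\qquad
2\nu_\pm=1+\tfrac j2\pm\sqrt{(1+\tfrac j2)^2+\delta^2}\,,
\ee
and the amplitude is
\be\label{SN}
\Sigma^2=X_0(1-X_0)^{j/2}\left[\delta^2\Pi^2+4X(1-X)\Pi_X^2\right]_{X_0},\qquad
X_0=\frac2{1+\sqrt{1+4\delta^2}}\,.
\ee

\section{Discussion}\label{disc}

Table \ref{t2} compares Eq.~(\ref{ad}) with the UV coefficients of \cite{cal}.
We quote the latter for the pivot $k=aH$; the pivot $k=\sqrt2aH$ adopted there
doubles them. For BH1 we recover $c_1=4$, the value found in \cite{XCW}. For the
other three models the constant-$\mu$ values are not reproduced. In both class 2
models the sign is reversed, so the smearing enhances the adiabatic spectrum and
$\sigma_{\rm ad}$ is negative. The New rows use the kernels as published, so
these differences are independent of the point raised in Sec.~\ref{ord}.

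\begin{table}[ht]
\caption{\label{t2}The adiabatic UV amplitude,
$\Sigma_{\rm ad}^2\simeq1-c_1(H/M_s)^4+c_2(H/M_s)^8$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Model & $c_1$ in \cite{cal} & $c_1$ & $c_2$\\ \hline
Class 1, ordering $\lambda$ & --- & $1+3\lambda^2$ &
$1+\frac{25}3\lambda^2+\frac{55}6\lambda^4$\\
BH1 & $4$ & $4$ & $37/2$\\
Class 2 (BH2) & $1$ & $-1/2$ & $3/8$\\
New1 & $3/2$ & $5/4$ & $77/32$\\
New2 & $1/2$ & $-1/4$ & $-3/32$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The choice of state matters for this comparison. The generation vacuum, on which
the IR results rest, leads in the UV to Eq.~(\ref{osc}) and not to
Eq.~(\ref{ad}). A spectrum that is adiabatic in the UV and follows the IR
formulas at the other end therefore changes its prescription along the way.
Equations (\ref{S2}), (\ref{S0}), (\ref{S1}) and (\ref{SN}) use one prescription
throughout, and together with Eq.~(\ref{cons}) they give the consistency relation
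in the intermediate region.

In the IR, the failure of the frozen-mode approximation has a simple origin. In
class 1 with $\lambda>0$, the measure $z_k$ drops by a factor of order
$\Delta^{\lambda/2}$ just after generation. The mode then evolves as in a
contracting universe, and its initial momentum feeds the final amplitude. This
contribution is subleading for $\lambda<1$ and dominant for $\lambda>1$. The BH
ordering is the marginal case: its index is unchanged, but by Eq.~(\ref{BH1IR})
its power exceeds the published $\delta^3/2$ \cite{cal} by $18\%$.

Table \ref{t3} lists the IR consistency relations for small $r$. References
\cite{cal,CKOT} assign $\sigma=6$ to class 1 for both orderings. We find that $6$
is the maximum over orderings and is attained only at $\lambda=1$. The symmetric
ordering has $\sigma_{\rm IR}=4$, which halves the 4D tensor tilt. The class 2
relations of \cite{cal} are confirmed for every ordering. Equation (\ref{ceil})
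shows further that the 4D class 2 tensor spectrum is flat in the deep IR without
any SR assumption. It also shows that, in this model and in the generation
vacuum, a detection of tensor modes would imply
$\kappa_4M_s\geq\pi\sqrt{{\cal P}_t/2}$ for any expansion history.

\begin{table}[ht]
\caption{\label{t3}The ratio $n_t/r$ in the IR limit, from Eq.~(\ref{consIR})
with $r\ll1$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Model & GB & RS & 4D\\ \hline
Class 1, ordering $\lambda$ & $5-2|1-\lambda|$ & $2-\frac43|1-\lambda|$ &
$4-2|1-\lambda|$\\
Class 1, BH ordering & $5$ & $2$ & $4$\\
Class 1, symmetric ordering & $3$ & $2/3$ & $2$\\
Class 2, any ordering & $1$ & $-2/3$ & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Concluding remarks}\label{rems}

We have computed the spectra of noncommutative patch inflation from the
untruncated mode equation. Our results are the following.
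\begin{itemize}
\item To lowest SR order, the spectra of BH1, BH2, New1, New2 and the symmetric
ordering are known in closed form for every $H/M_s$. The remaining orderings are
given by the convergent series (\ref{series}).
\item The adiabatic UV amplitude is known through $(H/M_s)^8$ for all models, and
to all orders for BH2. Three of the four published leading coefficients change,
two of them in sign.
\item The IR consistency relation (\ref{consIR}) is exact for power-law inflation
and holds for any boundedly excited initial state. It depends on the ordering in
class 1 and not in class 2.
\item The 4D class 2 tensor spectrum satisfies the sharp bound (\ref{ceil}) in
any expanding background.
\end{itemize}

These are statements about the BH effective action with a sharp cutoff, which we
have not derived from string theory. This reservation is strongest for
$H\gg M_s$. We have not treated the tachyon, nor actions whose kinetic and
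gradient terms are ordered differently, and we have not fitted any data. The
likelihood analyses of \cite{CT,CKOT} could now be repeated with $\delta$ and
$\lambda$ as continuous parameters.

\end{document}
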